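\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Liouville inequality, Izumi's theorem and Artin function]
{A Liouville inequality, Izumi's theorem and the Artin function of a monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rond's theorem that the Artin function of
$f\prod_kX_k^{n_k}+\sum_jf_jZ_j$ is bounded by an affine function. The original
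proof rests on the theorem of Izumi and Rees. We prove that theorem as well, in
every characteristic, with no resolution of singularities, intersection theory
or connectedness theorem. First we obtain a Liouville inequality from unique
factorization of polynomials. Then we apply it to two coefficients of a norm. As
an application we recover the stable version of the Artin--Rees lemma.
\end{abstract}

\subjclass[2020]{13B40 (Primary), 13A18, 14B12 (Secondary)}
\maketitle

\section{Introduction}

Two definitions are needed to state the result. Let $(A,\m)$ be a Noetherian
local ring and $\widehat A$ its completion.

\begin{definition}
The ring $A$ is \emph{analytically irreducible} if $\widehat A$ is a domain. It
has the \emph{approximation property} (AP) if every solution in $\widehat A$ of
a system of polynomial equations over $A$ is an $\m$-adic limit of solutions in
$A$.
\end{definition}

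\begin{definition}
Let $g\in A[X_1,\dots,X_n]$. The \emph{Artin function} of $g$ is the smallest
function $\beta:\N\to\N$, if there is one, such that every $x\in A^n$ with
$g(x)\in\m^{\beta(i)+1}$ is congruent modulo $\m^{i+1}$ to a zero of $g$ in
$A^n$.
\end{definition}

An Artin function may grow faster than every affine function \cite{Ro2}. The
main theorem of \cite{Ro1} rules this out for a monomial taken modulo an ideal:

\begin{theorem}[{\cite[Th\'eor\`eme 6.2]{Ro1}}]\label{main}
Let $A$ be a Noetherian local ring and $I=(f_1,\dots,f_m)$ an ideal. Assume
either that $A/I$ is analytically irreducible, or that $A/I$ is reduced and $A$
has the AP. Then for every $f\in A$ and all positive integers $n_1,\dots,n_r$,
the polynomial
$$g=f\prod_{k=1}^rX_k^{n_k}+\sum_{j=1}^mf_jZ_j$$
has an Artin function, and this function is bounded by an affine function.
\end{theorem}

For $A$ analytically irreducible, the case $g=X_1X_2$ amounts to Izumi's
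inequality $\nu(xy)\le a(\nu(x)+\nu(y))+b$, where $\nu$ is the $\m$-adic order.
This inequality, which is quoted in \cite{Ro1}, is the hard part of
Theorem~\ref{main}. Izumi \cite{Iz} proved it for analytic algebras, by reducing
to dimension two and working with the exceptional curves of a resolution (see
the sketch in \cite{Ro4}). Rees \cite{Re2} extended it to Noetherian local
rings. Other proofs, under various hypotheses, are due to H\"ubl and Swanson
\cite{HS}, to Beddani \cite{Be}, and to Boucksom, Favre and Jonsson \cite{BFJ}.
They compare divisorial valuations by using the connectedness of an exceptional
fibre. The approach nearest to ours is that of Moghaddam \cite{Mo}, for rings
containing a field. It also studies extensions of valuations, but through the
theory of key polynomials.

Our aim is to prove Theorem~\ref{main}, Izumi's inequality included, from
textbook commutative algebra. The starting point is a Liouville inequality for
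elements integral over a complete regular local ring. Inequalities of this kind
are due to Rond \cite{Ro3} and to Ito and Izumi \cite{II}, who deduce them from
Izumi's theorem; see also \cite{Hi}. We go in the opposite direction. The new
points are that the Liouville inequality has a direct proof of a few lines
(Lemma~\ref{liouville}), and that one norm computation turns it into a
comparison of the conjugates of an element (Lemma~\ref{conjugates}).

The second section contains a reduction and the classical theorems that we use.
In the third we prove these two lemmas and Izumi's theorem, and in the fourth we
prove Theorem~\ref{main}. The last section is a complement, on which
Theorem~\ref{main} does not depend: we obtain there Rees's sharper inequality
and the stable Artin--Rees lemma of \cite{Ro1}.

All rings are commutative with unit. For an ideal $\I$ of a ring $R$ we put
$\nu_{R,\I}(x)=\sup\{k: x\in\I^k\}$. We omit $R$ when it is clear, and we write
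$\nu$ when $R$ is local and $\I$ is its maximal ideal $\m$.

\section{Reductions}

The following well-known consequence of the AP (cf.\ \cite{KMPPR}) lets us treat
the two hypotheses of Theorem~\ref{main} together.

\begin{lemma}\label{AP}
Under either hypothesis of Theorem~\ref{main}, we have $I=P_1\cap\dots\cap P_s$
with every $A/P_l$ analytically irreducible.
\end{lemma}

\noindent\textbf{Proof:} It is enough to show that if $A$ has the AP and
$P=(h_1,\dots,h_e)$ is prime, then $P\widehat A$ is prime. Suppose that
$\hat x\hat y\in P\widehat A$ with $\hat x,\hat y\notin P\widehat A$. By Krull's
intersection theorem, $\hat x,\hat y\notin(P+\m^k)\widehat A$ for some $k$. The
AP for the equation $XY=\sum_jh_jZ_j$ gives $x,y\in A$, congruent to
$\hat x,\hat y$ modulo $\m^k\widehat A$, with $xy\in P$. Since $x,y\notin P$,
this is absurd.$\quad\Box$

\medskip
We shall use three classical theorems.

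\begin{theorem}[Artin--Rees {\cite[Theorem 8.5]{Ma1}}]\label{AR}
Let $\varphi:M\to N$ be a linear map of finite modules over a Noetherian ring,
and let $\I$ be an ideal. For every large enough integer $c$,
$$\varphi(M)\cap\I^{k+c}N\subset\varphi(\I^kM)\qquad\forall k\in\N.$$
In other words, $\varphi(x)\in\I^{k+c}N$ implies $x\in\ker\varphi+\I^kM$.
\end{theorem}

\begin{theorem}[Cohen {\cite[Theorem 29.4]{Ma1}}]\label{cohen}
A complete Noetherian local domain is a finite module over a complete regular
local subring.
\end{theorem}

\begin{theorem}[Nagata {\cite[\S31]{Ma2}}]\label{nagata}
Let $V$ be a domain which is a localization of a finitely generated algebra over
a complete Noetherian local ring. The integral closure of $V$ in a finite
extension of $\Frac V$ is a finite $V$-module.
\end{theorem}

\begin{remark}
We apply Theorem~\ref{nagata} to a single discrete valuation ring. When the
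extension is separable, for instance in characteristic zero or in mixed
characteristic, this case is the usual elementary argument with the trace form.
\end{remark}

\section{A Liouville inequality and Izumi's theorem}

Let $(S,\n)$ be a complete regular local ring of positive dimension and let
$K=\Frac S$. The graded ring $\gr_\n S$ is a polynomial ring over $S/\n$, so the
$\n$-adic order defines a valuation on $K$. Given a finite extension $E$ of $K$,
we fix an extension $v$ of this valuation to $E$. It is discrete, and it is
nonnegative on the elements integral over $S$.

For $a,b\in E^*$ we write $a\sim b$ if $v(a-b)>v(a)$. This is an equivalence
relation, compatible with products and quotients. For $a,b\in S\setminus\{0\}$
it says that the initial forms $\ini(a)$ and $\ini(b)$ in $\gr_\n S$ are equal.

\subsection{Approximation of an integral element by fractions}

The next proof is a quantitative form of the familiar proof that a factorial
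ring is completely integrally closed: one fixed element cannot clear the
denominator of a high power of a fraction.

\begin{lemma}\label{liouville}
Let $\alpha\in E\setminus S$ be integral over $S$. There is a constant $C$ such
that
$$v(q\alpha-p)\le C\,(v(q)+1)\qquad\forall p,q\in S,\ q\ne0.$$
\end{lemma}

\noindent\textbf{Proof:} The values $v(\alpha-s)$, $s\in S$, are bounded.
Otherwise $\alpha$ would be the limit of a Cauchy sequence of $S$, and would lie
in $S$. As $v$ is discrete, they have a maximum $\mu\ge0$. Subtracting an
element of $S$ from $\alpha$ does not affect the statement, so we may assume
that $v(\alpha)=\mu$. Then no element of $S$ is equivalent to $\alpha$.

Let $D$ be the degree of a monic equation for $\alpha$ over $S$. Given $p$ and
$q$, put $k=Dv(q)+1$. It suffices to show that
\begin{equation}\label{bound}
v(q\alpha-p)\le v(q^D\alpha^k)=D(1+\mu)\,v(q)+\mu .
\end{equation}
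Suppose that (\ref{bound}) fails. Then $v(q\alpha-p)>v(q\alpha)$, so
$\alpha\sim p/q$. Write $\alpha^k=\sum_{j<D}s_j\alpha^j$ with $s_j\in S$, and
put $s=\sum_{j<D}s_jp^jq^{D-j}\in S$. We have
$$q^D\alpha^k-s=\sum_{j<D}s_jq^{D-j}\big((q\alpha)^j-p^j\big)
\in(q\alpha-p)\,S[\alpha].$$
Hence $s\sim q^D\alpha^k\sim q^D(p/q)^k$, and therefore
$$\ini(s)=\ini(q)^D\left(\frac{\ini(p)}{\ini(q)}\right)^k .$$
Write $\ini(p)/\ini(q)$ in lowest terms. The $k$-th power of its denominator
divides $\ini(q)^D$, a polynomial of degree $k-1$, so this denominator is
constant. Thus $\ini(p)/\ini(q)$ is a homogeneous polynomial, that is, the
initial form of some $s'\in S$. Then $\alpha\sim p/q\sim s'$, a
contradiction.$\quad\Box$

\subsection{Comparison of the conjugates of an element}\label{setting}

Let $R\supset S$ be a domain, finite over $S$. Put $L=\Frac R$ and $D=[L:K]$,
and take for $E$ a normal closure of $L/K$. Let $\sigma_1,\dots,\sigma_D$ be the
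$K$-embeddings of $L$ in $E$, each repeated as many times as the inseparable
degree of $L/K$. Their product is the norm of $L/K$.

\begin{lemma}\label{conjugates}
There is a constant $C$ such that
$$\max_jv(\sigma_jx)\le C\,\big(\min_jv(\sigma_jx)+1\big)
\qquad\forall x\in R\setminus\{0\}.$$
\end{lemma}

\noindent\textbf{Proof:} Choose $z\in R$ generating the separable closure of $K$
in $L$. Then $\sigma_iz=\sigma_jz$ only if $\sigma_i=\sigma_j$. For
$H\subset\{1,\dots,D\}$ put $G_H(U)=\prod_{j\in H}(U-\sigma_jz)$. These
polynomials have finitely many coefficients in all, each integral over $S$. Let
$C_0$ be a constant for which Lemma~\ref{liouville} holds for all those
coefficients that are not in $S$.

Let $x\in R\setminus\{0\}$. Number the embeddings so that the values
$v_j=v(\sigma_jx)$ satisfy $0\le v_1\le\dots\le v_D$. We shall show that
\begin{equation}\label{gap}
v_r<v_{r+1}\quad\Longrightarrow\quad v_{r+1}\le C_0(Dv_r+1).
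\end{equation}
The lemma follows by applying this at most $D-1$ times.

Assume that $v_r<v_{r+1}$ and put $J=\{r+1,\dots,D\}$. No $\sigma_j$ with
$j\in J$ equals $\sigma_1$. So $G_J$ vanishes at $\sigma_Dz$ but not at its
conjugate $\sigma_1z$, and $G_J\notin K[U]$. Choose $h$ such that the
coefficient of $U^h$ in $G_J$ is not in $S$. Denote by $\alpha_H$ the
coefficient of $U^h$ in $G_H$, and put $\pi_H=\prod_{j\notin H}\sigma_jx$.

The norm of $x+T(U-z)$ from $L(T,U)$ to $K(T,U)$ is
$$\prod_{j=1}^D\big(\sigma_jx+T(U-\sigma_jz)\big)=\sum_H\pi_H\,T^{|H|}G_H(U).$$
Its coefficients lie in $K$ and are integral over the normal ring $S$, so they
lie in $S$. The coefficients of $T^{|J|}U^{|J|}$ and of $T^{|J|}U^h$ are
$$q=\sum_{|H|=|J|}\pi_H\qquad\text{and}\qquad p=\sum_{|H|=|J|}\pi_H\alpha_H .$$
For $H\ne J$ in these sums, one of the $r$ factors of $\pi_H$ has its index in
$J$, so that $v(\pi_H)>v(\pi_J)$ and $v(\pi_H)\ge v_{r+1}$. It follows that
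$$v(q)=v(\pi_J)\le Dv_r,\qquad
v(q\alpha_J-p)=v\Big(\sum_{|H|=|J|,\ H\ne J}\pi_H(\alpha_J-\alpha_H)\Big)
\ge v_{r+1}.$$
Lemma~\ref{liouville} for $\alpha_J$ now gives (\ref{gap}).$\quad\Box$

\subsection{Izumi's theorem}

\begin{theorem}[\cite{Iz}, \cite{Re2}]\label{izumi}
Let $(R,\m)$ be an analytically irreducible Noetherian local ring. There is an
integer $C\ge1$ such that, for every $n\ge1$,
$$\nu(y_1\cdots y_n)\le C\sum_{k=1}^n(\nu(y_k)+1)
\qquad\forall y_1,\dots,y_n\in R\setminus\{0\}.$$
\end{theorem}

\noindent\textbf{Proof:} Completion preserves $\nu$, and the case of a field is
trivial. By Theorem~\ref{cohen} we may therefore assume that we are in the
situation of \S\ref{setting}.

Let $V$ be the valuation ring of $v$ in $K$ and let $t\in\n\setminus\n^2$. The
ring $V$ is a localization of $S[\n/t]$, so its integral closure $W$ in $L$ is
finite over $V$ (Theorem~\ref{nagata}). Dividing any basis of $L/K$ by a common
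denominator, we get a basis $(e_i)$ with
$$W\subset\bigoplus_iVe_i\qquad\text{and}\qquad R\subset F:=\bigoplus_iSe_i .$$
Let $c$ be given by Theorem~\ref{AR} for the inclusion $R\subset F$ and the
ideal $\n$.

Let $x\in R\setminus\{0\}$ and let $k$ be the integer part of
$\min_jv(\sigma_jx)$. The characteristic polynomial of $x/t^k$ has its
coefficients in $V$, so $x\in t^kW$. The coordinates of $x$ thus lie in
$S\cap t^kV=\n^k$. If $k\ge c$ we get
$x\in R\cap\n^kF\subset\n^{k-c}R\subset\m^{k-c}$. So $k\le\nu(x)+c$ in all
cases, and Lemma~\ref{conjugates} gives a constant $C_1$, independent of $x$,
with
\begin{equation}\label{upper}
v(\sigma_jx)\le C_1(\nu(x)+1)\qquad\forall j.
\end{equation}

Finally choose $e$ with $\m^e\subset\n R$. The valuation $e\,v\circ\sigma_1$ is
at least $0$ on $R$ and at least $1$ on $\m$, so it is at least $\nu$. Hence
$$\nu(y_1\cdots y_n)\le e\sum_kv(\sigma_1y_k)\le eC_1\sum_k(\nu(y_k)+1).
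\quad\Box$$

\section{Artin function of a monomial}

It remains to correct an approximate solution. As in the last step of the proof
in \cite{Ro1}, we do so with the Artin--Rees lemma.

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}:} Write $I=P_1\cap\dots\cap P_s$ as
in Lemma~\ref{AP}. Put $\Lambda=\{l:f\notin P_l\}$ and $n=1+\sum_kn_k$. Let $C$
be an integer for which Theorem~\ref{izumi} holds in every $A/P_l$. Take $c$ so
large that $f\notin P_l+\m^c$ for all $l\in\Lambda$, and that Theorem~\ref{AR}
holds, with $\I=\m$, for the finitely many maps
$$(f_1,\dots,f_m):A^m\longrightarrow A\qquad\text{and}\qquad
A\longrightarrow\bigoplus_{l\in\Lambda'}A/P_l\quad(\Lambda'\subset\Lambda).$$
We show that the Artin function of $g$ is bounded by $i\mapsto nC(i+1+2c)$. Put
$M=i+1+2c$, and suppose that $g(x,z)\in\m^{nCM+1}$.

\smallskip
\noindent\textbf{First step:} We correct $x$. Let $l\in\Lambda$. In $A/P_l$ the
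product $f\prod_kx_k^{n_k}$ has $n$ factors and has order greater than $nCM$. By
Theorem~\ref{izumi} one of the factors has order at least $M$, and it is not
$f$. So $x_{k(l)}\in P_l+\m^M$ for some index $k(l)$. For each $k$,
Theorem~\ref{AR} with $\Lambda'=\{l\in\Lambda:k(l)=k\}$ gives an element
$$\overline x_k\in x_k+\m^{i+1+c}\quad\text{such that}\quad
\overline x_k\in P_l\ \text{ whenever } k(l)=k.$$

\noindent\textbf{Second step:} We correct $z$. The product
$f\prod_k\overline x_k^{n_k}$ lies in every $P_l$, hence in $I$. Therefore
$g(\overline x,z)\in I\cap\m^{i+1+c}$, and Theorem~\ref{AR} gives
$g(\overline x,z)=\sum_jf_j\varepsilon_j$ with $\varepsilon_j\in\m^{i+1}$. Then
$(\overline x,z-\varepsilon)$ is a zero of $g$ congruent to $(x,z)$ modulo
$\m^{i+1}$.$\quad\Box$

\section{Application to the stable version of the Artin--Rees lemma}

The stable Artin--Rees lemma of \cite{Ro1} relies on Rees's form of Izumi's
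inequality, in which one coefficient equals $1$ and the ideal is any
$\m$-primary ideal. We derive this form from (\ref{upper}) by counting lengths,
in the spirit of Rees's degree functions \cite{Re1}.

\begin{proposition}[\cite{Re2}]\label{rees}
Let $(R,\m)$ be an analytically irreducible Noetherian local ring and $\I$ an
$\m$-primary ideal. There are positive integers $a$ and $b$ such that
$$\nu_\I(xy)\le\nu_\I(y)+a\,\nu_\I(x)+b\qquad\forall x,y\in R\setminus\{0\}.$$
\end{proposition}

\noindent\textbf{Proof:} We may again assume that we are in the situation of
\S\ref{setting}. Put $d=\dim R$. Some power $\I^e$ has a reduction
$Q=(t_1,\dots,t_d)$ generated by a system of parameters \cite[\S8.3]{SH}: this
means that $Q\subset\I^e$ and $\I^{e(k+1)}=Q\I^{ek}$ for large $k$. Then
$\nu_\I-e\nu_Q$ and $(\nu+1)/(\nu_\I+1)$ are bounded on $R\setminus\{0\}$. So it
suffices to bound $\nu_Q(xy)-\nu_Q(y)$ by a constant multiple of $\nu(x)+1$.

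The kernel and the cokernel of multiplication by $x$ on $R/Q^M$ have the same
length $\lambda_M$. We estimate it in two ways for large $M$.

\smallskip
\noindent\textbf{First step:} The cokernel. The norm $q$ of $x$ lies in
$S\cap xR$, and $v(q)\le DC_1(\nu(x)+1)$ by (\ref{upper}). Suppose that $R$ has
$\rho$ generators as an $S$-module and that $\n^\kappa\subset Q$. The cokernel
is a quotient of $\big(S/(qS+\n^{\kappa M})\big)^\rho$. Counting monomials in
$\gr_\n S$, we find
$$\lambda_M\le\rho\,v(q)\,(\kappa M)^{d-1}.$$

\noindent\textbf{Second step:} The kernel. Let $\mathcal O$ be a coefficient
ring of $R$; it is a field or a complete discrete valuation ring
\cite[\S29]{Ma1}. Let $B\subset R$ be the image of
$\mathcal O[[T_1,\dots,T_d]]$ under $T_i\mapsto t_i$, and let
$\q=(t_1,\dots,t_d)B$. The ring $R$ is finite over $B$, with the same residue
field. So $B$ is the quotient of a regular local ring by a prime of height at
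most one. It is therefore Cohen--Macaulay, and
$\gr_\q B=(B/\q)[T_1,\dots,T_d]$.

Fix an embedding of the torsion-free $B$-module $R$ in a finite free $B$-module
$F$. Let $h$ be the $\q$-adic order of $y$ in $F$ and $y^*\in\gr_\q F$ its
initial form. By Theorem~\ref{AR}, $h\le\nu_Q(y)+c$ with $c$ independent of $y$.
Put $N=\nu_Q(xy)$. We have to bound $N-h$, and we may suppose that $N>h$.

The image of $\q^{M-N}y$ in $R/Q^M$ is killed by $x$, and it maps onto the image
of $\q^{M-N}y$ in $F/\q^MF$. For the filtration induced by $F$, the graded
module of the latter contains $(\gr_\q B)_j\,y^*$ for $M-N\le j<M-h$. A
polynomial with a unit coefficient is not a zero divisor, so it does not kill
$y^*$. The length of $(\gr_\q B)_j\,y^*$ is thus at least the number of
monomials of degree $j$, and
$$\lambda_M\ge(N-h)\,\frac{(M-N)^{d-1}}{(d-1)!}.$$
Letting $M$ tend to infinity, we obtain
$N-h\le(d-1)!\,\rho\,\kappa^{d-1}DC_1(\nu(x)+1)$.$\quad\Box$

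\medskip
In the next statement, $\I^\infty$ stands for $\bigcap_k\I^k$.

\begin{theorem}[{\cite[Th\'eor\`eme 4.6]{Ro1}}]
Let $A$ be a Noetherian ring, $P$ a prime ideal, $\I$ a $P$-primary ideal, and
$I\subset P$ an ideal with $A_P/IA_P$ analytically irreducible. Assume that the
ideals $((x)+I)\I^k$, for $x\in P$ and $k\ge1$, are contracted from $A_P$. Then
there are positive integers $a$ and $b$ such that
$$((x)+I)\cap\I^{\,i+a\nu_{A/I,\I}(x)+b}\subset((x)+I)\I^i
\qquad\forall x\in P,\ \forall i\in\N.$$
\end{theorem}

\noindent\textbf{Proof:} Suppose first that $A$ is local with maximal ideal $P$.
Let $a,b_0$ be the constants of Proposition~\ref{rees} for $A/I$. Choose $c$
with $I\cap\I^{i+c}\subset I\I^i$ for all $i$, and put $b=b_0+c$. The case
$x\in I$ is clear. If $x\notin I$, let $u$ belong to the left-hand side and
write $u\in xy+I$. Proposition~\ref{rees} gives $y\in I+\I^{i+c}$, so we may
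take $y\in\I^{i+c}$. Then $u-xy\in I\cap\I^{i+c}\subset I\I^i$, as required.

In general, the hypothesis allows us to check the inclusion in $A_P$. If $P$ is
maximal, localization does not change $\nu_{A/I,\I}$, and the local case
applies. Otherwise take a maximal ideal $\m\supset P$ and $s\in\m\setminus P$.
For $x\in P$, the hypothesis applied to $sx$ gives $x\I\subset sx\I+I$, so
$x\I A_\m\subset IA_\m$ by Nakayama's lemma. The prime ideal $IA_P$ then
contains $P\I A_P$, hence equals $PA_P$. Thus $\I^{i+1}A_P\subset I\I^iA_P$, and
we can take $a=b=1$.$\quad\Box$

\end{document}
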